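\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{outline}{Outline}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\Nm}{\mathbf{N}}
\newcommand{\GL}{\operatorname{GL}_2}
\newcommand{\SL}{\operatorname{SL}_2}

\begin{document}

\title{Linear bounds for anticyclotomic $\lambda$-invariants on $\GL$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 11F67; Secondary 11R23, 11F41, 05C48}

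\begin{abstract}
We show that the anticyclotomic theta element of an ordinary, non-Eisenstein Hilbert modular form of parallel weight two is nonzero modulo $p$ as soon as the conductor exceeds a constant multiple of the index of the level. This bounds the $\lambda$-invariant of the theta element of the ring class tower linearly in that index. For six pairs $(K,p)$ we deduce the same bound for the $p$-adic $L$-function of an elliptic curve over the anticyclotomic $\ZZ_p$-extension. We also find a nonvanishing central value of every prime conductor in the same range. The main step uses the Ramanujan bound to show that a Hecke eigenfunction with nonzero eigenvalue, valued in any field, cannot have sparse support.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a CM field with maximal totally real subfield $F$. Fix a prime $\pp$ of $F$ above the rational prime $p$, with norm $q$, ramification index $e$ and local degree $d=[F_\pp:\QQ_p]$. Let $\pi$ be the automorphic representation generated by a Hilbert newform over $F$ of parallel weight two, trivial character and level $\NN$, and write $a_\pp$ for its Hecke eigenvalue at $\pp$. We measure the level by the index
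\[
i(\NN)=\Nm\NN\prod_{\qq\mid\NN}\Bigl(1+\frac{1}{\Nm\qq}\Bigr)\ll_F \Nm\NN\,\log\log(3\,\Nm\NN).
\]
We work in the definite setting.

\begin{hypothesis}\label{H1}
The extension $K/F$ is ramified at some finite prime, and $\pp\nmid\NN$. We have $\NN=\NN^+\NN^-$, where the primes dividing $\NN^+$ split in $K$, and $\NN^-$ is a product of distinct inert primes whose number has the parity of $[F:\QQ]$.
\end{hypothesis}

By the Jacquet--Langlands correspondence, $\pi$ then gives an eigenfunction $\varphi$ on the class set $X$ of an Eichler order in the totally definite quaternion algebra of discriminant $\NN^-$. Fix embeddings of $\overline{\QQ}$ into $\CC$ and $\overline{\QQ}_p$. Let $\OO$ be the ring of integers of a large enough finite extension of $\QQ_p$, with maximal ideal $\mm$. We scale $\varphi$ to have algebraic values in $\OO$, not all in $\mm$. A function on $X$ is called \emph{Eisenstein} if it factors through the reduced norm.

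\begin{hypothesis}\label{H2}
The eigenvalue $a_\pp$ is a unit in $\OO$, and $\varphi \bmod \mm$ is not Eisenstein.
\end{hypothesis}

The second condition holds whenever the residual Galois representation of $\pi$ is irreducible.

Let $G=\varprojlim G(\pp^n)$ be the limit of the ring class groups of conductor $\pp^n$, taken modulo the ideal classes of $F$. The values of $\varphi$ at Gross points define a theta element $\theta=(\theta_n)\in\OO[[G]]$. The product $\theta\theta^*$, where $*$ is induced by inversion on $G$, is the $p$-adic $L$-function interpolating the central values $L(1/2,\pi\times\chi)$. See Bertolini--Darmon \cite{BD96} for $F=\QQ$, and Van Order \cite{VO} and Hung \cite{Hu} in general. Write $G=\Delta\times\Gamma$ with $\Delta$ finite and $\Gamma\cong\ZZ_p^d$, so that
\[
(\OO/\mm)[[G]]=(\OO/\mm)[\Delta][[T_1,\dots,T_d]].
\]
We define $\lambda(\theta)$ to be the least total degree in the $T_i$ of a nonzero term of $\theta\bmod\mm$. If $d=1$ and $p\nmid|\Delta|$, this is the smallest $\lambda$-invariant among the branches $\chi_0(\theta)\in\OO[[T]]$ with $\mu=0$, where $\chi_0$ runs over the characters of $\Delta$.

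The qualitative theory of these elements is due to Vatsal \cite{Va02}, \cite{Va03} and Cornut--Vatsal \cite{CV}, with extensions in \cite{PW}, \cite{CH} and \cite{Hu}; see also \cite{Zh} for recent work on Heegner points. The results on $\mu$-invariants show that $\lambda$ is finite, but they rest on Ratner's theorem and give no bound for it. In the cyclotomic case, Geng--Zhai \cite{GZ} have recently bounded $\lambda$ in terms of $p$ for a fixed elliptic curve. We consider the problem of bounding the anticyclotomic invariant in terms of the level. For the full element $\theta$ one can wait until the Gross points cover $X$, and the diameter bound for Ramanujan graphs \cite{LPS} guarantees this at a conductor of size about $i(\NN)^2$. Our first result halves this exponent.

\begin{theorem}[Theorem \ref{general}]\label{main}
Assume Hypotheses \ref{H1} and \ref{H2}. There is an effective constant $C$, depending only on $F$ and $\pp$, such that $\theta_n\not\equiv0\bmod\mm$ whenever $q^n\geq C\,i(\NN)$. Moreover
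\[
\lambda(\theta)\leq C\,h_p\,i(\NN)^{1/d},
\]
where $h_p$ is the largest power of $p$ dividing the class number of $K$.
\end{theorem}

Suppose that $d=1$ and $p\nmid|\Delta|$. By Weierstrass preparation and Theorem \ref{wald} below, there is then a character $\chi_0$ of $\Delta$ such that $L(1/2,\pi\times\chi_0\chi)$ vanishes for at most $C h_p\, i(\NN)$ finite order characters $\chi$ of $\Gamma$. When $\Delta$ is generated by the class of a ramified prime, we can prescribe $\chi_0$.

\begin{corollary}\label{elliptic}
Let $K$ be imaginary quadratic of discriminant $D$, and let $(D,p)$ be one of
\[
(-4,3),\quad(-8,3),\quad(-11,3),\quad(-3,5),\quad(-4,5),\quad(-3,7).
\]
Let $E/\QQ$ be an elliptic curve whose conductor $N$ satisfies Hypothesis \ref{H1}. Assume that $E$ is ordinary at $p$ and that $E[p]$ is irreducible. Then the image of $\theta\theta^*$ in the Iwasawa algebra of the anticyclotomic $\ZZ_p$-extension $K_\infty/K$ has $\mu=0$ and $\lambda\leq C\,i(N)$, for an effective absolute constant $C$.
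\end{corollary}

Here the vanishing of $\mu$ is a case of Vatsal's theorem, and the new assertion is the bound for $\lambda$. Wherever the divisibility of Bertolini--Darmon \cite{BD05} applies, the same bound follows for the $\ZZ_p$-corank of the Selmer group of $E$ over $K_\infty$.

Our second result concerns prime conductors. The prime $\pp$ is now auxiliary.

\begin{theorem}[Theorem \ref{primegeneral}]\label{prime}
Assume Hypothesis \ref{H1} and $a_\pp\neq0$. There is an effective constant $C$, depending only on $F$ and $\pp$, with the following property. For every prime $\qq\nmid\NN$ with $\Nm\qq\geq C\,i(\NN)$, some ring class character $\chi$ of conductor exactly $\qq$ has $L(1/2,\pi\times\chi)\neq0$.
\end{theorem}

We prove this modulo primes as well. Two questions are left open. For general $(K,\pp)$, Theorem \ref{main} bounds the best branch and not a prescribed one. We also do not determine the best exponent. For $F=\QQ$ and the class of eigenfunctions that we treat, Proposition \ref{lower} shows that it lies between $1/2$ and $1$.

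A conductor of size $i(\NN)$ is too small to guarantee that the Gross points cover $X$. It is large enough for them to meet every subset of fixed positive density. We must therefore show that $\varphi \bmod \mm$ is not supported on a sparse set. The eigenvalue equation forces its support to grow in the Bruhat--Tits tree at a rate strictly larger than $\sqrt q$, and the Ramanujan bound forbids such growth in a sparse set.

The principle that small subgraphs of Ramanujan graphs grow at rate at most about $\sqrt q$ is due to Kahale \cite{Ka} and Hsieh--McKenzie--Mohanty--Paredes \cite{HMMP}. We prove the form that we need directly. Supports of eigenfunctions on regular graphs are studied in \cite{BL} and \cite{AGS}. Kamber--Kaufman \cite{KK} found Ramanujan graphs with very sparse eigenfunctions of eigenvalue zero, so our argument needs a nonzero eigenvalue. The use of Chebyshev polynomials in Lemma \ref{sphere} follows \cite{LPS}; compare \cite{LP} and \cite{Sa}.

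\begin{outline}
Section 2 recalls the theta elements. Section 3 contains the density estimates, which do not involve $K$. Section 4 deduces the results stated above.
\end{outline}

\subsection{Notations}
A hat denotes tensor product with $\widehat{\ZZ}$. For an ideal $\mathfrak c$ of $\OO_F$ we put $\OO_{\mathfrak c}=\OO_F+\mathfrak c\OO_K$ and
\[
G(\mathfrak c)=\widehat K^\times/K^\times\widehat F^\times\widehat{\OO}_{\mathfrak c}^\times .
\]
Local elements are regarded as adeles with all other components equal to $1$. The characteristic function of a set $S$ is $1_S$.

\section{Toric periods and theta elements}

\subsection{Class sets}
Let $B$ be a totally definite quaternion algebra over $F$ containing $K$. Let $R\subset B$ be an Eichler order containing $\OO_K$, with reduced discriminant $\NN_R$ prime to $\pp$. Under Hypothesis \ref{H1} there is such a pair with $B$ of discriminant $\NN^-$ and $\NN_R=\NN$; see \cite[II.3, III.5]{Vi}. We shall also need smaller orders, so we keep $R$ general. Put
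\[
X=B^\times\backslash\widehat B^\times/\widehat F^\times\widehat R^\times,\qquad
Z=F_+^\times\backslash\widehat F^\times/\widehat F^{\times2}\widehat{\OO}_F^\times,
\]
where $F_+^\times$ is the group of totally positive elements. Both are finite, and $Z$ is a group killed by $2$. The reduced norm gives a surjection $\nu:X\to Z$, with fibres $X_z$. The Eisenstein functions are those which are constant on each fibre.

For $x=[b]\in X$, let $w_x$ be the order of the finite group $(B^\times\cap b\widehat F^\times\widehat R^\times b^{-1})/F^\times$. Put
\[
V=\Bigl(\max_x w_x\Bigr)\sum_{x\in X}w_x^{-1}\geq1 .
\]
These finite groups embed in $\mathrm{SO}(3)$, and an element of order $m$ can occur only if $2\cos(2\pi/m)$ has a conjugate in $F$. So $w_x$ is bounded in terms of $F$, and Eichler's mass formula \cite[V.2]{Vi} gives
\begin{equation}\label{mass}
V\ll_F i(\NN_R).
\end{equation}

\begin{lemma}\label{onto}
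Every fibre $X_z$ contains a point $[t]$ with $t\in\widehat K^\times$.
\end{lemma}

\begin{proof}
By class field theory, $F_+^\times N_{K/F}(\widehat K^\times)$ is the kernel in $\widehat F^\times$ of the quadratic character of $K/F$. This character is nontrivial on $\widehat{\OO}_F^\times$, because $K/F$ ramifies at a finite prime. So the norm maps $\widehat K^\times$ onto $Z$.
\end{proof}

\subsection{Local lattices}\label{lattices}
Let $\qq\nmid\NN_R$ be a prime. Since $R_\qq$ is a maximal order containing $\OO_{K,\qq}$, we may identify $B_\qq$ with $\operatorname{End}_{F_\qq}(K_\qq)$ and $R_\qq$ with $\operatorname{End}_{\OO_{F,\qq}}(\OO_{K,\qq})$. The vertices of the tree $\mathcal T_\qq=B_\qq^\times/F_\qq^\times R_\qq^\times$ are then the homothety classes of lattices in $K_\qq$.

Put $L_n=\OO_{F,\qq}+\qq^n\OO_{K,\qq}$, and let $x_n$ be its class. Each $b\in\widehat B^\times$ gives a map $\mathcal T_\qq\to X$, $v\mapsto[bv]$. The \emph{neighbours} of $[b]$ are the images of the neighbours of $x_0$, counted with multiplicity. The Hecke operator $T_\qq$ sums a function over neighbours.

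We use the following standard description of the tree; see \cite[\S6]{CV}.
\begin{itemize}
\item[(i)] Every vertex has the form $\gamma x_n$ with $\gamma\in K_\qq^\times$, for a unique $n\geq0$ which we call its \emph{depth}.
\item[(ii)] For $n\geq1$, the neighbours of $\gamma x_n$ are $\gamma x_{n-1}$ and the $\Nm\qq$ vertices $\gamma ux_{n+1}$ with $u\in L_n^\times/L_{n+1}^\times$.
\item[(iii)] The vertices of depth $0$ form a point, an edge or a line, according as $\qq$ is inert, ramified or split in $K$. The neighbours of $\gamma x_0$ of positive depth are the $\gamma ux_1$ with $u\in L_0^\times/L_1^\times$.
\end{itemize}
In particular, a vertex at distance $r$ from $x_0$ has depth at most $r$, and at most two such vertices have depth $0$.

\subsection{Distribution relations}
Now take $\qq=\pp$.

\begin{lemma}\label{kernel}
If $n>e$, then $L_n^\times/L_{n+1}^\times$ maps isomorphically onto the kernel of $G(\pp^{n+1})\to G(\pp^n)$.
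\end{lemma}

\begin{proof}
Surjectivity is clear. For injectivity it suffices to show that any $t\in K^\times\cap\widehat F^\times\widehat{\OO}_{\pp^n}^\times$ lies in $F^\times$. The quotient $t/\bar t$ is a unit whose conjugates all have modulus one, so it is a root of unity. It is congruent to $1$ modulo $\pp^n$, and $n>e$, so it equals $1$.
\end{proof}

Let $f$ be a function on $X$ with values in a commutative ring, satisfying $T_\pp f=af$. Let $\alpha$ be an invertible root of $Y^2-aY+q$. Put
\[
\psi(x,y)=f(y)-\alpha^{-1}f(x).
\]
Pull $f$ and $\psi$ back to $\mathcal T_\pp$ by any of the maps $v\mapsto[bv]$. For adjacent vertices $u,v$ we have
\begin{equation}\label{edge}
\sum_{v'\sim v,\ v'\neq u}\psi(v,v')=af(v)-f(u)-q\alpha^{-1}f(v)=\alpha\,\psi(u,v).
\end{equation}

\begin{definition}
Suppose that $f$ is $\OO$-valued and $a\in\OO^\times$, and let $\alpha$ be the unit root. For $n>e$, put
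\[
\theta_n(f)=\alpha^{-n}\sum_{\sigma\in G(\pp^n)}\psi([\sigma x_{n-1}],[\sigma x_n])\,\sigma .
\]
\end{definition}

By (ii), Lemma \ref{kernel} and \eqref{edge}, these elements are compatible under projection. They define $\theta(f)\in\OO[[G]]$. Up to normalization this is the construction of \cite{BD96} and \cite{VO}. The element of the introduction is $\theta=\theta(\varphi)$.

\subsection{Central values}
We need only one direction of Waldspurger's theorem \cite{Wa}.

\begin{theorem}[Waldspurger]\label{wald}
Let $\chi$ be a character of $\mathbf A_K^\times/K^\times\mathbf A_F^\times$. Suppose that some vector $\phi$ in the Jacquet--Langlands transfer of $\pi$ to $B^\times$ satisfies
\[
\int_{\mathbf A_K^\times/K^\times\mathbf A_F^\times}\phi(t)\chi(t)\,dt\neq0 .
\]
Then $L(1/2,\pi\times\chi)\neq0$.
\end{theorem}

For a character $\chi$ of $G(\qq^n)$, the sum $\sum_\sigma\chi(\sigma)\varphi([\sigma x_n])$ is a nonzero multiple of this integral for a translate of $\varphi$. Likewise $\chi(\theta)$ is a nonzero multiple of the integral for a linear combination of two translates.

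\section{Eigenfunctions on definite quaternion algebras}

\subsection{Consequences of the Ramanujan bound}
Let $\qq\nmid\NN_R$ be a prime of norm $Q$. The operator $T_\qq$ is self-adjoint for the weights $w_x^{-1}$, which come from Haar measure. The neighbours of a point of $X_z$ lie in $X_{z\qq}$, so these two fibres have the same total weight. We rescale the weights on each fibre by putting
\[
\mu(x)=w_x^{-1}\Big/\sum_{\nu(y)=\nu(x)}w_y^{-1}.
\]
Then $\mu(X_z)=1$ for each $z$, we have $\mu(x)\geq1/V$, and $T_\qq$ is self-adjoint on $L^2(X,\mu)$.

Let $P$ be the orthogonal projection onto the complex Eisenstein functions. It averages over the fibres of $\nu$, and it commutes with $T_\qq$. The Eisenstein functions account for the one-dimensional automorphic representations. By \cite{JL}, the eigenvalues of $T_\qq$ on $\ker P$ therefore come from Hilbert cusp forms of parallel weight two. The Ramanujan conjecture is known for these forms \cite{Bl}, so
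\begin{equation}\label{ramanujan}
\|T_\qq g\|\leq2\sqrt Q\,\|g\|\qquad(g\in\ker P).
\end{equation}

Let $(A_ng)([b])$ be the sum of $g([bv])$ over the vertices $v\in\mathcal T_\qq$ at distance $n$ from $x_0$. Put $H_n=A_n+A_{n-2}+A_{n-4}+\cdots$ and $H_{-1}=0$. Then $H_{n+1}=T_\qq H_n-QH_{n-1}$ for $n\geq0$. If an eigenvalue of $T_\qq$ is written as $\beta+\beta'$ with $\beta\beta'=Q$, the corresponding eigenvalue of $H_n$ is $\sum_{j=0}^n\beta^j\beta'^{\,n-j}$. On $\ker P$ we have $|\beta|=|\beta'|=\sqrt Q$.

\begin{lemma}\label{mixing}
For subsets $S,S'\subset X$ and $n\geq1$,
\[
\langle A_n1_{S'},1_S\rangle\leq(Q+1)Q^{n-1}\mu(S)\mu(S')+2nQ^{n/2}\sqrt{\mu(S)\mu(S')}.
\]
\end{lemma}

\begin{proof}
We have $0\leq P1_{S'}\leq\mu(S')$ pointwise, and a sphere of radius $n$ has $(Q+1)Q^{n-1}$ vertices. This gives the first term. On $\ker P$, the operator $A_n=H_n-H_{n-2}$ has norm at most $(n+1)Q^{n/2}+(n-1)Q^{n/2-1}\leq2nQ^{n/2}$. This gives the second.
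\end{proof}

In the opposite direction, the factor $n$ can be removed.

\begin{lemma}\label{sphere}
Let $x\in X$ and $n\geq1$, and let $S$ be a subset of the fibre above $\nu(x)\qq^n$. If $Q^n\mu(S)\geq16V$, then $(A_n1_S)(x)\geq8$.
\end{lemma}

\begin{proof}
Consider the operator
\[
W_n=H_n-QH_{n-2}=A_n-(Q-1)H_{n-2}.
\]
Its eigenvalues are $\beta^n+\beta'^{\,n}$. So it has norm at most $2Q^{n/2}$ on $\ker P$, and on Eisenstein functions it is $Q^n+1$ times translation by $\qq^n$. Any function $g$ satisfies $|g(x)|\leq\sqrt V\,\|g\|$. Since $H_{n-2}1_S\geq0$, we obtain
\[
(A_n1_S)(x)\geq(W_n1_S)(x)\geq Q^n\mu(S)-2\sqrt{Q^n\mu(S)V}\geq\tfrac12Q^n\mu(S)\geq8. \qedhere
\]
\end{proof}

\subsection{Supports of eigenfunctions}
For the rest of this section, neighbours and spheres are taken at $\pp$. Let $\kappa$ be any field, and let $f:X\to\kappa$ satisfy
\begin{equation}\label{eigen}
T_\pp f=af,\qquad a\in\kappa^\times .
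\end{equation}

\begin{proposition}\label{support}
There is an effective constant $\delta\in(0,1)$, depending only on $q$, such that the support $S$ of any nonzero solution of \eqref{eigen} has $\mu(S)\geq\delta$.
\end{proposition}

\begin{proof}
The polynomial $Y^3-(q-1)Y-q$ is negative at $\sqrt q$ and positive at $q$. Fix a root $\rho\in(\sqrt q,q)$, so that $\rho^2=q-1+q/\rho$.

Let $[b]\in S$, and let $\widetilde S\subset\mathcal T_\pp$ be the preimage of $S$ under $v\mapsto[bv]$. Equation \eqref{eigen} has two consequences.
\begin{itemize}
\item[(a)] Every vertex of $\widetilde S$ has a neighbour in $\widetilde S$, because $a\neq0$.
\item[(b)] No vertex outside $\widetilde S$ has exactly one neighbour in $\widetilde S$.
\end{itemize}
Call an oriented edge $(u,v)$ \emph{active} if $u$ or $v$ lies in $\widetilde S$, and give it the weight
\[
h(u,v)=\begin{cases}1&\text{if }u\in\widetilde S,\ v\notin\widetilde S,\\ \rho&\text{if }u\notin\widetilde S,\ v\in\widetilde S,\\ q/\rho&\text{if }u\in\widetilde S,\ v\in\widetilde S.\end{cases}
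\]
All weights lie in $[1,q]$. We claim that for each active edge $(u,v)$, the active edges $(v,v')$ with $v'\neq u$ have total weight at least $\rho\,h(u,v)$.

In the first case, (b) provides such an edge of weight $\rho$. In the second case all $q$ of these edges are active, and by (a) one of them has weight $q/\rho$. Their total weight is thus at least $q/\rho+q-1=\rho^2$. In the third case all $q$ edges are again active, so the total is at least $q$. This proves the claim.

All $q+1$ edges leaving $x_0$ are active. By induction, the last edges of the non-backtracking active paths of length $n$ from $x_0$ have total weight at least $(q+1)\rho^{n-1}$. So there are at least $\rho^{n-1}$ such paths. Their endpoints are distinct, lie at distance $n$ from $x_0$, and map into the set $S'$ of points which belong to $S$ or have a neighbour in $S$. Hence $A_n1_{S'}\geq\rho^{n-1}$ on $S$.

Since $1_{S'}\leq1_S+T_\pp1_S$, we have $\mu(S')\leq(q+2)\mu(S)$. Lemma \ref{mixing}, divided by $\mu(S)$, now gives
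\[
\rho^{n-1}\leq(q+1)(q+2)q^{n-1}\mu(S)+2nq^{n/2}\sqrt{q+2}.
\]
As $\rho>\sqrt q$, there is a least $n\geq1$ with $\rho^{n-1}\geq4nq^{n/2}\sqrt{q+2}$. For this $n$ we may take
\[
\delta=\frac{(\rho/q)^{n-1}}{2(q+1)(q+2)}. \qedhere
\]
\end{proof}

Put $\delta_1=\delta/(q+2)^2$.

\begin{corollary}\label{level}
Suppose that $f$ satisfies \eqref{eigen} and is not constant on $X_z$. Then for every $c\in\kappa$, the set $E_0=\{x\in X_z:f(x)\neq c\}$ has $\mu(E_0)\geq\delta_1$.
\end{corollary}

\begin{proof}
Suppose that $\mu(E_0)<\delta_1$. Let $E_1$ be the set of neighbours of points of $E_0$, and $E_2$ the set of neighbours of points of $E_1$. Then $\mu(E_j)\leq(q+1)^j\mu(E_0)$. So some $x\in X_z$ lies outside $E_0\cup E_1\cup E_2$.

By \eqref{eigen}, $f$ takes the value $c'=(q+1)c/a$ on $X_{z\pp}\setminus E_1$. Equation \eqref{eigen} at $x$ then gives $ac=(q+1)c'$. If $z\pp=z$, we also have $c=f(x)=c'$.

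Put $X'=X_z\cup X_{z\pp}$. Let $f_0$ be the function equal to $c$ on $X_z$, to $c'$ on $X_{z\pp}$, and to $0$ outside $X'$. It is well defined and satisfies \eqref{eigen}. Hence $f1_{X'}-f_0$ is a nonzero solution of \eqref{eigen} supported in $E_0\cup E_1$. This set has measure less than $\delta$, contrary to Proposition \ref{support}.
\end{proof}

\subsection{Branching points}
Let $\alpha\in\kappa^\times$ be a root of $Y^2-aY+q$, and define $\psi$ as in \S2.3.

\begin{definition}
A point $x\in X$ is \emph{branching} if $\psi(x,y)\neq0$ for at least two of its $q+1$ neighbours $y$, counted with multiplicity. We write $\mathcal B$ for the set of branching points.
\end{definition}

\begin{proposition}\label{branching}
Suppose that $f$ satisfies \eqref{eigen} and is not constant on $X_z$. Then $\mu(\mathcal B\cap X_{z'})\geq\delta_1/9$ for some $z'\in\{z,z\pp\}$.
\end{proposition}

\begin{proof}
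\emph{The case of $\alpha^2\neq1$.} Let $S$ be the support of $f$ in $X_z\cup X_{z\pp}$. This union is stable under taking neighbours, so $\mu(S)\geq\delta$ by Proposition \ref{support}. Let $m(x)$ be the number of neighbours $y$ of $x$ with $\psi(x,y)\neq0$.

Let $x\in S$ and let $y$ be a neighbour. If $y\notin S$, then $\psi(x,y)\neq0$. If $y\in S$, then $\psi(x,y)$ and $\psi(y,x)$ cannot both vanish, as this would give $f(x)=\alpha^2f(x)$. By the self-adjointness of $T_\pp$, it follows that
\[
\sum_{x\in S}\mu(x)m(x)\geq\frac{q+1}{2}\,\mu(S).
\]
The left side is at most $\mu(S)+q\,\mu(\mathcal B\cap S)$. Hence
\[
\mu(\mathcal B\cap S)\geq\frac{q-1}{2q}\,\delta\geq\frac{\delta}{4}.
\]
One of the two fibres carries at least half of this measure, and $\delta/8\geq\delta_1/9$.

\emph{The case of $\alpha^2=1$.} Now $\psi(x,y)=-\alpha\psi(y,x)$. If $\psi(y,x)\neq0$ for one neighbour $x$ of $y$, then $\psi(x,y)\neq0$, and \eqref{edge} shows that $y$ is branching. So $f$ is constant on the neighbours of any $y\notin\mathcal B$.

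Let $S$ run over the level sets of $f$ in $X_z$. For $y\in X_{z\pp}\setminus\mathcal B$ we have $\sum_S(T_\pp1_S)(y)^2=(q+1)^2$. Using \eqref{ramanujan}, we get
\begin{align*}
(q+1)^2\bigl(1-\mu(\mathcal B\cap X_{z\pp})\bigr)&\leq\sum_S\|T_\pp1_S\|^2\\
&\leq\sum_S\Bigl((q+1)^2\mu(S)^2+4q\bigl(\mu(S)-\mu(S)^2\bigr)\Bigr)\\
&=4q+(q-1)^2\sum_S\mu(S)^2 .
\end{align*}
By Corollary \ref{level}, the last sum is at most $1-\delta_1$. Therefore
\[
\mu(\mathcal B\cap X_{z\pp})\geq\frac{(q-1)^2}{(q+1)^2}\,\delta_1\geq\frac{\delta_1}{9}. \qedhere
\]
\end{proof}

\section{Nonvanishing of theta elements}

\subsection{The case of conductor $\pp^n$}
Put $C_1=144q^2/\delta_1$. In view of \eqref{mass}, Theorem \ref{main} is the case $f=\varphi$ of the following result.

\begin{theorem}\label{general}
Let $f:X\to\OO$ be an eigenfunction of $T_\pp$ with unit eigenvalue, and suppose that $f\bmod\mm$ is not Eisenstein. If $n>e$ and $q^n\geq C_1V$, then $\theta_n(f)\not\equiv0\bmod\mm$. Moreover
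\[
\lambda(\theta(f))\leq2dep\,h_p\,(q^{e+1}C_1V)^{1/d}.
\]
\end{theorem}

\begin{proof}
We reduce $f$, $\alpha$ and $\psi$ modulo $\mm$, and take $\kappa=\OO/\mm$. Choose a fibre $X_z$ on which $f$ is not constant, and let $z'$ be as in Proposition \ref{branching}. By Lemma \ref{onto} there is $t\in\widehat K^\times$ with $[t]\in X_z$. Pull everything back to $\mathcal T_\pp$ by $v\mapsto[tv]$.

The assumption on $n$ gives $q^{n-2}\delta_1/9\geq16V$, and in particular $n\geq3$. Choose $r\in\{n-2,n-1\}$ with $z\pp^r=z'$. By Lemma \ref{sphere}, at least eight vertices at distance $r$ from $x_0$ are branching. At most two of them have depth $0$. So there is a branching vertex $v$ of depth $j$ with $1\leq j\leq n-1$.

By \S\ref{lattices}(ii), all but one of the neighbours of $v$ have depth $j+1$. Hence $\psi(v,v')\neq0$ for some neighbour $v'$ of depth $j+1$. By \eqref{edge}, we then have $\psi(v',v'')\neq0$ for some neighbour $v''$ of $v'$ of depth $j+2$, and so on. We arrive at an edge $(\gamma x_{n-1},\gamma x_n)$ on which $\psi$ is nonzero. So the coefficient in $\theta_n(f)$ of the class of $t\gamma$ is a unit. This proves the first assertion.

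Now take the least $n>e$ with $q^n\geq C_1V$, so that $q^n\leq q^{e+1}C_1V$. Let $M$ be the exponent of the image of $\Gamma$ in $G(\pp^n)$. It is a power of $p$. The $h_p$-th powers of this image lie in the $p$-part of the kernel of $G(\pp^n)\to G(1)$. That $p$-part is a quotient of $(1+J)/(1+\pp^n\OO_{K,\pp})$, where $J$ is the Jacobson radical of $\OO_{K,\pp}$.

Let $c$ be least with $p^c\geq2e$. Since $J^{2e}\subset p\OO_{K,\pp}$, each $u\in1+J$ satisfies $u^{p^c}\equiv1\bmod p$. Hence $u^{p^{c+j}}\equiv1\bmod p^{j+1}$ for all $j\geq0$. Taking $j=\lceil n/e\rceil-1$ gives
\[
M\leq2ep\,h_p\,p^{n/e}=2ep\,h_p\,q^{n/d}.
\]

Each $T_i$ has the form $\gamma_i-1$ with $\gamma_i\in\Gamma$. So $T_i^M=\gamma_i^M-1$ maps to zero in $\kappa[G(\pp^n)]$, and hence so does every monomial of total degree at least $dM$. As $\theta_n(f)$ is nonzero in this ring, we have $\lambda(\theta(f))<dM$.
\end{proof}

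\subsection{The case of a prescribed branch}

\begin{proof}[Proof of Corollary \ref{elliptic}]
Here $Z$ is trivial, so the Eisenstein functions are the constants. If $\varphi\bmod\mm$ were constant, we would have $a_\ell\equiv\ell+1\bmod p$ for all $\ell\nmid N$, and $E[p]$ would be reducible. So Hypothesis \ref{H2} holds.

In each of the six cases $K$ has class number one, and $p$ is odd and unramified in $K$. Thus $G=\OO_{K,p}^\times/\ZZ_p^\times\OO_K^\times$. Its pro-$p$ part is $\Gamma\cong\ZZ_p$, and
\[
|\Delta|=\frac{p-\bigl(\frac Dp\bigr)}{[\OO_K^\times:\{\pm1\}]}=2 .
\]
Exactly one prime $\ell$ ramifies in $K$. It satisfies $\ell\leq11$ and $\ell\nmid Np$. Choose $\varpi\in\OO_K$ of norm $\ell$, let $\varpi_\ell$ be its image in $K_\ell^\times$, and let $\tau\in G$ be the class of $\varpi_\ell$. Then $\tau^2=1$. In the above description of $G$, the element $\tau$ is the class of $\varpi^{-1}$. This is nontrivial because $\varpi\notin\QQ^\times\OO_K^\times$. So $\Delta=\{1,\tau\}$.

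Put $f(b)=\varphi(b)+\varphi(b\varpi_\ell)$. This is a $T_p$-eigenfunction with eigenvalue $a_p$ for the order obtained from $R$ by replacing $R_\ell$ with $R_\ell\cap\varpi_\ell R_\ell\varpi_\ell^{-1}$. That order is Eichler of reduced discriminant $N\ell$, and it contains $\OO_K$. Since $\varpi_\ell$ commutes with $B_p^\times$, we have
\[
\theta(f)=(1+\tau)\,\theta .
\]

Suppose that $f\bmod\mm$ were constant. Then $\varphi\bmod\mm$ would be right invariant under both $R_\ell^\times$ and $\varpi_\ell R_\ell^\times\varpi_\ell^{-1}$. These groups generate a subgroup containing $\SL(\QQ_\ell)$. By strong approximation \cite[III.4]{Vi}, $\varphi\bmod\mm$ would factor through the reduced norm, which it does not.

So Theorem \ref{general} applies to $f$, and gives $\lambda(\theta(f))\ll i(N\ell)\ll i(N)$. The two branches of $\theta(f)$ are $0$ and twice the trivial branch of $\theta$. The trivial branch of $\theta$ therefore has $\mu=0$ and $\lambda\ll i(N)$. Multiplying by its image under $*$ doubles $\lambda$.
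\end{proof}

\subsection{The case of prime conductor}
Here $x_1$ denotes the vertex of $\mathcal T_\qq$ defined in \S\ref{lattices}.

\begin{theorem}\label{primegeneral}
Let $\kappa$ be an algebraically closed field, and let $f:X\to\kappa$ be a solution of \eqref{eigen} which is not Eisenstein. Let $\qq\nmid\NN_R$ be a prime with $\Nm\qq\geq16V/\delta_1$, and suppose that $|G(\qq)|$ is invertible in $\kappa$. Then there is a character $\chi:G(\qq)\to\kappa^\times$, not factoring through $G(1)$, such that
\[
\sum_{\sigma\in G(\qq)}\chi(\sigma)f([\sigma x_1])\neq0 .
\]
\end{theorem}

\begin{proof}
Suppose not. By Fourier inversion, $\sigma\mapsto f([\sigma x_1])$ is then invariant under the kernel of $G(\qq)\to G(1)$.

Choose a fibre $X_z$ on which $f$ is not constant. By Lemma \ref{onto}, choose $t\in\widehat K^\times$ with $\nu([t])\qq=z$. By \S\ref{lattices}(iii), $f$ takes a single value $c$ on all but at most two of the $\qq$-neighbours of $[t]$.

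On the other hand, the set $\{x\in X_z:f(x)\neq c\}$ has measure at least $\delta_1$ by Corollary \ref{level}. By Lemma \ref{sphere} with $n=1$, it contains at least eight of those neighbours. This is a contradiction.
\end{proof}

Take $\kappa=\CC$ and $f=\varphi$, which is not Eisenstein because $\pi$ is cuspidal. Then \eqref{mass} and Theorem \ref{wald} give Theorem \ref{prime}. One may instead take for $f$ the reduction of $\varphi$ modulo a prime not dividing $a_\pp|G(\qq)|$. If this reduction is not Eisenstein, we obtain a toric period of conductor $\qq$ which is a unit at that prime.

\subsection{A lower bound}
We end by showing that a power of $V$ is unavoidable in Theorem \ref{general}. The examples are oldforms.

\begin{proposition}\label{lower}
Let $F=\QQ$, and fix $K$, $p$ and a pair $(R,f)$ as in Theorem \ref{general}. For all large $m$ there is a pair $(R_m,f_m)$ satisfying the same hypotheses, such that $R_m$ has reduced discriminant $O(p^{2m})$ and $\lambda(\theta(f_m))\gg p^m$.
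\end{proposition}

\begin{proof}
Let $N$ be the reduced discriminant of $R$, and $D$ the discriminant of $K$. Put $t=1+p^mN\sqrt D$. Its norm $A=1+p^{2m}N^2|D|$ is prime to $Np$. Let $t'\in\widehat K^\times$ be equal to $t$ away from $p$ and to $1$ at $p$. Define $R_m$ by $\widehat R_m=\widehat R\cap t'\widehat Rt'^{-1}$. This is an Eichler order containing $\OO_K$, and its reduced discriminant divides $NA$.

Put $f_m(b)=f(b)-f(bt')$. This is a $T_p$-eigenfunction for $R_m$ with the same eigenvalue as $f$. We have
\[
\theta(f_m)=(1-\gamma)\,\theta(f),
\]
where $\gamma\in G$ is the class of $t\in K_p^\times$.

By Lemma \ref{kernel}, the group $L_m^\times/\ZZ_p^\times$ maps isomorphically onto the kernel of $G\to G(p^m)$. For large $m$ this kernel is a subgroup of $\Gamma$ of index $\gg p^m$. Since $t\in L_m^\times\setminus\ZZ_p^\times$, the element $1-\gamma$ is nonzero in $(\OO/\mm)[[T]]$ and vanishes to order $\gg p^m$. Hence $p^m\ll\lambda(\theta(f_m))<\infty$.

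Finally, if $f_m\bmod\mm$ were constant, then either it would be zero or we would have $\alpha\equiv1\bmod\mm$. In both cases $\theta(f_m)\equiv0\bmod\mm$, which we have just excluded. So $f_m\bmod\mm$ is not Eisenstein.
\end{proof}

\end{document}
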